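\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\willmore}{\mathcal{W}}
\newcommand{\torus}{\R^2/\Lambda}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\qedsymbol}{{\bf q.e.d.}}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Balancing condition}[Lemma]{Balancing condition}
\begin{document}
\title{A short proof of the Willmore conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The main result}\label{subsection main result}

Let $f$ be a smooth immersion of the torus $\mathbb{T}^2$ into $\R^n$,
$n\geq3$, with induced measure $d\mu$ and mean curvature vector $H$
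(half the trace of the second fundamental form). Its Willmore functional is
$$\willmore(f)=\int_{\mathbb{T}^2}|H|^2d\mu.$$
We identify $\R^n\cup\{\infty\}$ with $S^n$ by stereographic projection,
and call the embedding
$$\R^2/2\pi\Z^2\rightarrow S^3\subset S^n,\qquad
(x,y)\mapsto\tfrac{1}{\sqrt2}(\cos x,\sin x,\cos y,\sin y)$$
the \emph{Clifford torus}. We give an elementary proof of the following
theorem. The case $n=3$ is the conjecture of Willmore \cite{Wi}.

\begin{Theorem}\label{main}
Every smooth immersion $f:\mathbb{T}^2\rightarrow\R^n$ satisfies
$\willmore(f)\geq2\pi^2$. Equality holds if and only if $f$ is the
Clifford torus up to a reparameterization and a M\"obius transformation.
\end{Theorem}

By uniformization we may assume throughout that $f$ is a conformal
immersion of a flat torus $\torus$ with coordinates $(x,y)$, where
$$\Lambda=2\pi\Z\,(1,0)+2\pi\Z\,(a,b),\qquad b>0,$$
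and $(2\pi,0)$ is a shortest non--zero vector of $\Lambda$. We show that
$\willmore(f)>2\pi^2$ for $b>1$. The remaining classes are covered by the
bound $\willmore(f)\geq2\pi^2/b$ of Li and Yau \cite{LY}, whose short proof
we include. Besides uniformization we use only calculus in hyperbolic space
and Wirtinger's inequality.

\subsection{A reduction to closed curves}

Li and Yau combined Hersch's balancing argument \cite{He} with the first
eigenvalue of the flat torus. Montiel and Ros \cite{MR} reached more
conformal classes by weighting the two directions of the torus differently.
Langer and Singer \cite{LS} treated tori of revolution by means of elastic
curves in the hyperbolic plane. For $n=3$ Schmidt \cite{Sch} approached the
conjecture through the spectral curves of Dirac operators. His paper also
describes the minimizers in the other rectangular conformal classes; those
assertions go beyond the conjecture and are not treated here. Marques and
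Neves \cite{MN} proved the case $n=3$ with the min--max theory of minimal
surfaces, and Rivi\`ere \cite{Ri} proposed another min--max proof.

The closest work is the recent proof of Theorem~\ref{main} for all $n$ by
Ni and Wang \cite{NW}. They balance the immersion once and average it over
the circles $y=\text{const}$. The Gauss map bounds a weighted energy of the
resulting curve of centres from above. They bound this energy from below
by two different Fourier arguments for $1<b\leq3/2$ and
$3/2\leq b\leq10/3$, and by the Fenchel--Borsuk inequality and a further
scalar estimate for $b\geq10/3$. We owe the averaging over circles to
\cite{NW}. For a fixed M\"obius normalization, the two estimates in the
second step of the proof of Proposition~\ref{reduction} are those in the
proof of \cite[Proposition~2.2]{NW}.

The new ingredient is that the M\"obius normalization moves with the
circle. Up to rotations, a normalization is a point of hyperbolic space
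$\hyp$. So we choose a closed curve $Z(y)$ in $\hyp$ and normalize the
circle at height $y$ by $Z(y)$. The means over the circles then define a
second closed curve $P(y)$ in $\hyp$, which generalizes the profile curve of
a torus of revolution. For every choice of $Z$ we obtain
$$\willmore(f)\geq2\pi\int_0^{2\pi b}I\,dy,$$
with an explicit function $I$ of $Z$, $P$ and their first derivatives.

\subsection{The solution of the reduced problem}

One choice of $Z$ works for all $b>1$. It is made and used in two steps.
\begin{description}
\item[Balancing.] We find a point $O\in\hyp$ and a curve $Z$ such that
  $Z(y)$ divides the geodesic from $O$ to $P(y)$ in the ratio $(b-1):1$,
  and such that an associated curve $m$ in the unit ball of $T_O\hyp$ has
  mean zero. Both properties come from one convex minimization.
\item[A pointwise inequality.] For this choice
  $I\geq\frac{1}{2b}(1-|m|^2)+\frac{b}{2}|m'|^2$.
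  By Wirtinger's inequality the integral of the right hand side is at
  least $\pi$.
\end{description}
The minimization is a variant of the conformal barycentre of Douady and
Earle \cite{DE}, described by Busemann functions as in \cite{BCG}. We add a
penalty term in the manner of Moreau's proximal map \cite{Mo}.

Section~\ref{section cone} contains the reduction and
Section~\ref{section balancing} the balancing. In
Section~\ref{section minimum} we prove the pointwise inequality and
Theorem~\ref{main}.

\section{The light cone}\label{section cone}
\subsection{Lifts of an immersion}

We use the classical light cone model of M\"obius geometry (compare
\cite{Br}). Endow $\R^{n+2}$ with the form
$\sk{X}{Y}=-X_0Y_0+X_1Y_1+\ldots+X_{n+1}Y_{n+1}$. The rays of non--zero null
vectors with $X_0>0$ form the sphere $S^n$, and the Lorentz transformations
preserving these rays are the M\"obius transformations. They are also the
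isometries of hyperbolic space
$$\hyp=\{Z\mid\sk{Z}{Z}=-1,\ Z_0>0\}.$$
The form is positive definite on $Z^\perp=T_Z\hyp$ for $Z\in\hyp$, and
there we write $|X|^2=\sk{X}{X}$. On the orthogonal complement of a non--zero
null vector it is positive semidefinite. The exponential map of $\hyp$ at
$O$ is the diffeomorphism
$$\exp_O:O^\perp\rightarrow\hyp,\qquad
\xi\mapsto\cosh|\xi|\,O+\frac{\sinh|\xi|}{|\xi|}\,\xi.$$

A \emph{lift} of $f$ is the product of a positive smooth function on
$\torus$ with the null vector
$$\Phi=\left(\tfrac12(1+|f|^2),\;f,\;\tfrac12(1-|f|^2)\right).$$
The derivatives of $\Phi$ have the same scalar products as the
corresponding derivatives of $f$. Hence every lift $F$ satisfies
$$\sk{F}{F}=0,\qquad\sk{F_x}{F_y}=0,\qquad
\sk{F_x}{F_x}=\sk{F_y}{F_y}=:\lambda>0.$$
With $\Delta=\partial_x^2+\partial_y^2$, differentiation gives
\begin{equation}\label{relations}
\sk{F}{F_x}=\sk{F}{F_y}=\sk{\Delta F}{F_x}=\sk{\Delta F}{F_y}=0,
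\qquad\sk{\Delta F}{F}=-2\lambda.
\end{equation}

\begin{Lemma}\label{lift}
Every lift $F$ satisfies
$\displaystyle\willmore(f)=
\int_{\torus}\frac{\sk{\Delta F}{\Delta F}}{4\lambda}\,dx\,dy$.
\end{Lemma}

\begin{proof}
For $F=\Phi$ this follows from $\Delta f=2\lambda H$ and
$d\mu=\lambda\,dx\,dy$. If $F$ is replaced by $e^\varphi F$, then $\lambda$
becomes $e^{2\varphi}\lambda$, and $\Delta F$ becomes
$$e^\varphi\left(\Delta F+2\varphi_xF_x+2\varphi_yF_y+
(\Delta\varphi+|\nabla\varphi|^2)F\right).$$
By \eqref{relations} the square of this vector is
$e^{2\varphi}(\sk{\Delta F}{\Delta F}-4\lambda\Delta\varphi)$.
So the integrand changes by $-\Delta\varphi$, whose integral vanishes.
\end{proof}

\subsection{Means over parallel circles}

For a function $\phi$ on $\torus$ let
$\overline{\phi}(y)=\frac{1}{2\pi}\int_0^{2\pi}\phi(x,y)\,dx$.
This mean has period $2\pi b$, and the integral of $\phi$ over the torus is
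$2\pi\int_0^{2\pi b}\overline{\phi}\,dy$. A prime denotes the derivative
with respect to $y$, and a \emph{closed curve} is a smooth map on
$\R/2\pi b\Z$. Wirtinger's inequality says that
$\int|\phi|^2\leq\ell^2\int|\dot\phi|^2$ over a period, for every smooth
$2\pi\ell$--periodic map $\phi$ of mean zero into a Euclidean space.

A closed curve $Z$ in $\hyp$ singles out the lift with
$\sk{F(x,y)}{Z(y)}=-1$. We decompose it as
\begin{equation}\label{decomposition}
F=\frac{\Phi}{-\sk{\Phi}{Z}}=C+g,\qquad C=\overline{F}.
\end{equation}
Then $\sk{C}{Z}=-1$, $\overline{g}=0$ and $g(x,y)\in Z(y)^\perp$. The mean of
$\sk{F}{F}=0$ gives $\sk{C}{C}=-\overline{|g|^2}$, which is negative because
$g_x=F_x\neq0$. Therefore
$$C=rP,\qquad r^2=\overline{|g|^2},$$
with a smooth function $r>0$ and a closed curve $P$ in $\hyp$.

\begin{Proposition}\label{reduction}
For every closed curve $Z$ in $\hyp$ we have
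$\willmore(f)\geq2\pi\int_0^{2\pi b}I\,dy$, where
$$I=r^2\max\{1,|P'|^2\}+\sk{C}{Z'}^2-\sk{C'}{Z'}.$$
\end{Proposition}

\begin{proof}
{\bf 1.} By \eqref{relations} the vectors $N=\frac{1}{2\lambda}\Delta F-Z$
and $F_y$ lie in $F^\perp$, and
$\sk{N}{F_y}=-\sk{Z}{F_y}=\sk{Z'}{F}$. The Cauchy--Schwarz inequality in
$F^\perp$ gives $\lambda\sk{N}{N}\geq\sk{F}{Z'}^2$, that is
\begin{equation}\label{square}
\frac{\sk{\Delta F}{\Delta F}}{4\lambda}\geq
\lambda+\sk{F}{Z'}^2+\sk{\Delta F}{Z}.
\end{equation}
The mean of the last term is $\sk{C''}{Z}$. We integrate it by parts, and
obtain from Lemma~\ref{lift} and $\overline{g}=0$
$$\willmore(f)\geq2\pi\int_0^{2\pi b}\left(\overline{\lambda}+
\overline{\sk{g}{Z'}^2}+\sk{C}{Z'}^2-\sk{C'}{Z'}\right)dy.$$

\noindent
{\bf 2.} It remains to bound $\overline{\lambda}+\overline{\sk{g}{Z'}^2}$
from below by $r^2$ and by $r^2|P'|^2$. Wirtinger's inequality in the space
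$Z(y)^\perp$ gives the first bound:
$$\overline{\lambda}=\overline{|g_x|^2}\geq\overline{|g|^2}=r^2.$$
Since $\sk{g_y}{Z}=-\sk{g}{Z'}$, we have $g_y=h+\sk{g}{Z'}Z$ with
$h\in Z^\perp$. From $rr'=\overline{\sk{g}{h}}$ and the Cauchy--Schwarz
inequality we get $\overline{|h|^2}\geq(r')^2$. Now
$\lambda=\sk{F_y}{F_y}$ and $\overline{g_y}=0$ give the second bound:
\begin{equation*}
\overline{\lambda}+\overline{\sk{g}{Z'}^2}=\sk{C'}{C'}+\overline{|h|^2}
\geq\sk{C'}{C'}+(r')^2=r^2|P'|^2.\qedhere
\end{equation*}
\end{proof}

\section{The moving normalization}\label{section balancing}
\subsection{Means of Busemann functions}

For $y\in\R/2\pi b\Z$ and a point $Z\in\hyp$ set
$$\beta_y(Z)=\overline{\log(-\sk{\Phi}{Z})}\,(y),\qquad
C_y(Z)=\overline{\left(\frac{\Phi}{-\sk{\Phi}{Z}}\right)}(y).$$
Both depend smoothly on $(y,Z)$. For a closed curve $Z$, the mean in
\eqref{decomposition} is $C(y)=C_y(Z(y))$. The following properties are
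familiar from the barycentre construction \cite{DE,BCG}.

\begin{Lemma}\label{busemann}
\begin{description}
\item[(i)] The gradient of $\beta_y$ at $Z$ is $Z-C_y(Z)$.
\item[(ii)] The function $\beta_y$ is convex along geodesics and
  $1$--Lipschitz.
\item[(iii)] $\beta_y(Z)\rightarrow\infty$ as $Z$ tends to infinity in
  $\hyp$, uniformly in $y$.
\end{description}
\end{Lemma}

\begin{proof}
The derivative of $\beta_y$ in the direction $V\in Z^\perp$ is
$-\sk{C_y(Z)}{V}$, and $Z-C_y(Z)$ lies in $Z^\perp$. This is (i).

Along a geodesic with unit speed and parameter $\tau$, the function
$-\sk{\Phi(x,y)}{\cdot\,}$ has the form $A_+e^\tau+A_-e^{-\tau}$ with
$A_\pm\geq0$ not both zero. Its logarithm is convex with slope in $[-1,1]$.
This implies (ii).

For (iii) write $\Phi=\Phi_0\,(1,\hat f)$, where $\Phi_0\geq\frac12$ and
$\hat f$ is an immersion into $S^n$. For
$Z=(\cosh\tau,\sinh\tau\,w)$ with $\tau\geq0$ and $w\in S^n$ we have
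$$-\sk{\Phi}{Z}=\frac{\Phi_0}{4}
\left(e^\tau|\hat f-w|^2+e^{-\tau}|\hat f+w|^2\right)
\geq\frac12\max\left\{e^{-\tau},\tfrac14e^\tau|\hat f-w|^2\right\}.$$
Since $\hat f_x$ vanishes nowhere on the compact torus, there are
$\delta,\varepsilon>0$ such that for all $(x,y)$ the three points
$\hat f(x+j\delta,y)$, $j=0,1,2$, have mutual distances at least
$4\varepsilon$. Two of them have distance at least $2\varepsilon$ from $w$.
So the product of the three corresponding values of $-\sk{\Phi}{Z}$ is at
least $\varepsilon^4e^\tau/8$. Taking the logarithm and then the mean gives
$3\beta_y(Z)\geq\tau+\log(\varepsilon^4/8)$.
\end{proof}

\subsection{The Balancing condition}

Let $b>1$. To a point $O\in\hyp$ and a closed curve $\xi$ in $O^\perp$ we
associate
$$s=|\xi|,\qquad Z=\exp_O\bigl((b-1)\xi\bigr),\qquad
m=\frac{\tanh s}{s}\,\xi.$$
The curves $Z$ and $m$ are smooth, also at the zeroes of $\xi$.

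\begin{Balancing condition}\label{balancing}
The mean $C=rP$ belonging to $Z$, and the curve $m$, satisfy
$$P=\exp_O(b\xi),\qquad r=\frac{1}{\cosh s},\qquad
\int_0^{2\pi b}m\,dy=0.$$
\end{Balancing condition}

\begin{Proposition}\label{existence}
For $b>1$ there exist $O$ and $\xi$ satisfying the Balancing
condition~\ref{balancing}.
\end{Proposition}

\begin{proof}
{\bf 1.} Set $c=b-1$. Let $d=d(O,Z)$ be the hyperbolic distance, and
$$\psi(O,Z)=c\log\cosh(d/c).$$
This is a smooth function of $d^2$, hence smooth on $\hyp\times\hyp$. It
satisfies $\psi\geq0$ and $\psi\geq d-c\log2$. Its Hessian with respect to
$Z$ has the eigenvalue $c^{-1}\cosh^{-2}(d/c)$ in the radial direction and
$\tanh(d/c)\coth d$ in the orthogonal directions; both equal $1/c$ at $d=0$.
By Lemma~\ref{busemann} the function $\beta_y+\psi(O,\cdot)$ therefore has a
positive definite Hessian and tends to infinity at infinity. So it has
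exactly one critical point $Z_O(y)$, which is its minimum. By the implicit
function theorem $Z_O(y)$ is smooth in $(O,y)\in\hyp\times\R/2\pi b\Z$.

\noindent
{\bf 2.} Consider the continuous function
$$E(O)=\int_0^{2\pi b}\bigl(\beta_y(Z_O(y))+\psi(O,Z_O(y))\bigr)\,dy.$$
By Lemma~\ref{busemann}~(ii) the integrand is at least
$\beta_y(O)-c\log2$. By Lemma~\ref{busemann}~(iii), $E$ attains its minimum
at some point $O$. We fix this point, put $Z=Z_O$, and define the closed
curve $\xi$ by $Z=\exp_O(c\xi)$. Thus $d(O,Z)=cs$.

\noindent
{\bf 3.} Where $\xi\neq0$, let $v=\xi/s$, and let
$\nu=\sinh(cs)\,O+\cosh(cs)\,v$ be the unit vector at $Z$ pointing away
from $O$. The gradients of $\psi$ with respect to $Z$ and $O$ are
$\tanh s\;\nu$ and $-\tanh s\;v=-m$. Both vanish where $\xi=0$.
Since $Z(y)$ is a critical point, Lemma~\ref{busemann}~(i) gives
\begin{equation}\label{critical}
C=Z+\tanh s\;\nu=\frac{\cosh(bs)\,O+\sinh(bs)\,v}{\cosh s},
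\end{equation}
and $C=O$ where $\xi=0$. These are the first two equations of the
Balancing condition. Finally, for all $\tilde O\in\hyp$,
$$E(O)\leq E(\tilde O)\leq\int_0^{2\pi b}
\bigl(\beta_y(Z(y))+\psi(\tilde O,Z(y))\bigr)\,dy,$$
with equality at $\tilde O=O$. So the gradient of the right hand side
vanishes at $\tilde O=O$. This gradient is $-\int_0^{2\pi b}m\,dy$.
\end{proof}

\section{The absolute minimum}\label{section minimum}
\subsection{The conformal classes with $b>1$}

\begin{Lemma}\label{pointwise}
If $b>1$ and the Balancing condition~\ref{balancing} holds, then on an open
dense subset of $\R/2\pi b\Z$
$$I>\frac{1}{2b}\left(1-|m|^2\right)+\frac b2\,|m'|^2.$$
\end{Lemma}

\begin{proof}
In the interior of the zero set of $\xi$ we have $I=1$ and $m=m'=0$, so the
inequality holds. It suffices to prove it on the open set where $\xi\neq0$.
We use $v$ and $\nu$ from the preceding proof, and set $\sigma=(b-1)s$ and
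$t=\tanh s$. Then $r^2=1-t^2$ and $t'=r^2s'$.

\noindent
{\bf 1.} The vectors $Z$, $\nu$ and $v'$ are mutually orthogonal, and
$$Z'=\sigma'\nu+\sinh\sigma\;v',\qquad\nu'=\sigma'Z+\cosh\sigma\;v'.$$
By \eqref{critical}, $C=Z+t\nu$. Hence
$$C'=t\sigma'Z+(\sigma'+r^2s')\,\nu+r\sinh(bs)\,v',\qquad
\sk{C}{Z'}=t\sigma'.$$
From this and from $P=\cosh(bs)\,O+\sinh(bs)\,v$ we obtain
\begin{align*}
\sk{C'}{Z'}-\sk{C}{Z'}^2&=r^2\left(b(b-1)(s')^2+
\sinh(bs)\cosh s\,\sinh\sigma\,|v'|^2\right),\\
|P'|^2&=b^2(s')^2+\sinh^2(bs)\,|v'|^2.
\end{align*}
We insert both formulas and the estimate
\begin{equation}\label{convex}
\max\{1,|P'|^2\}\geq\frac{1}{2b}+\left(1-\frac{1}{2b}\right)|P'|^2
\end{equation}
into the definition of $I$. Since
$\sinh(bs)-\cosh s\,\sinh\sigma=\sinh s\,\cosh\sigma$, the result is
\begin{equation}\label{main estimate}
\frac{I}{r^2}\geq\frac{1}{2b}+\frac b2\left((s')^2+
(2q\cosh\sigma-q^2)\sinh^2s\;|v'|^2\right),\qquad
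q=\frac{\sinh(bs)}{b\sinh s}.
\end{equation}

\noindent
{\bf 2.} The number $q$ is a weighted mean of $e^{\sigma\tau}$ over
$\tau\in[-1,1]$:
$$q=\int_{-1}^1e^{\sigma\tau}e^{s\tau}d\tau\Big/\int_{-1}^1e^{s\tau}d\tau.$$
Thus $e^{-\sigma}<q<e^\sigma$, and
\begin{equation}\label{scalar}
2q\cosh\sigma-q^2=1+(e^\sigma-q)(q-e^{-\sigma})>1.
\end{equation}
On the other hand $m=tv$ gives
$$1-|m|^2=r^2,\qquad|m'|^2=r^2\left(r^2(s')^2+\sinh^2s\;|v'|^2\right).$$
Since $r<1$, \eqref{main estimate} and \eqref{scalar} imply the strict
inequality of the lemma, unless $s'=0$ and $v'=0$. In that case $P'=0$, so
that \eqref{convex} and \eqref{main estimate} are strict, and the claim
follows as well.
\end{proof}

\begin{Proposition}\label{long tori}
If $b>1$, then $\willmore(f)>2\pi^2$.
\end{Proposition}

\begin{proof}
Choose $O$ and $\xi$ by Proposition~\ref{existence}. Both sides in
Lemma~\ref{pointwise} are continuous, so Proposition~\ref{reduction} gives
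$$\willmore(f)>2\pi\int_0^{2\pi b}\left(\frac{1}{2b}+
\frac{b^2|m'|^2-|m|^2}{2b}\right)dy\geq2\pi^2.$$
The last step is Wirtinger's inequality for $m$, which has period $2\pi b$
and mean zero.
\end{proof}

\subsection{The conformal classes with $b\leq1$}

Here a constant curve $Z$ suffices, and we follow \cite{LY}.

\begin{Proposition}\label{short tori}
If $b\leq1$, then $\willmore(f)\geq2\pi^2/b$. If moreover
$\willmore(f)=2\pi^2$, then $f$ is a M\"obius transform of the Clifford
torus.
\end{Proposition}

\begin{proof}
By Lemma~\ref{busemann}~(iii) the function $\int_0^{2\pi b}\beta_y\,dy$ has
a minimum $O\in\hyp$. The lift with $\sk{F}{O}=-1$ is $F=O+u$, where $u$
takes values in the unit sphere of $O^\perp$. A Lorentz transformation
moving $O$ to $(1,0,\ldots,0)$ identifies $u$ with a M\"obius transform of
$f$. By Lemma~\ref{busemann}~(i) the integral of $u$ over the torus vanishes.

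The eigenfunctions of $-\Delta$ on $\torus$ are
$\exp\left(\sqrt{-1}\,(jx+(k-ja)y/b)\right)$ with $j,k\in\Z$. Their
eigenvalues are
$$j^2+b^{-2}(k-ja)^2=b^{-2}\,|k(1,0)-j(a,b)|^2.$$
As $(2\pi,0)$ is a shortest vector of $\Lambda$, the smallest positive
eigenvalue is $b^{-2}$. Lemma~\ref{lift} and \eqref{square} with $Z=O$ give
$$\willmore(f)\geq\int_{\torus}\lambda\,dx\,dy
=\frac12\int_{\torus}|\nabla u|^2dx\,dy
\geq\frac{1}{2b^2}\int_{\torus}|u|^2dx\,dy=\frac{2\pi^2}{b}.$$

Suppose that $\willmore(f)=2\pi^2$. Then $b=1$, and $u$ contains only modes
with $j^2+(k-ja)^2=1$. Since $u_x\neq0$, a mode with $j\neq0$ occurs. This
forces $a\in\Z$, so $\Lambda=2\pi\Z^2$ and
$$u=\gamma_1(x)+\gamma_2(y),\qquad
\gamma_i(\tau)=A_i\cos\tau+B_i\sin\tau,\qquad A_i,B_i\in O^\perp.$$
By conformality the vectors $\dot\gamma_1(x)$ and $\dot\gamma_2(y)$ are
orthogonal and of equal length for all $x$ and $y$. Hence $\gamma_1$ and
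$\gamma_2$ have the same constant speed, and are circles of equal radius in
orthogonal planes. Since $|u|=1$, this radius is $1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{long tori} and \ref{short tori} give the inequality, and
show that equality holds only for M\"obius transforms of the Clifford torus.
Conversely, such an immersion of $\R^2/2\pi\Z^2$ has a lift $F=O+u$ with
$|u|=1$, $\Delta F=-u$ and $\lambda=\frac12$. By Lemma~\ref{lift} its
Willmore functional is $\frac12\cdot4\pi^2=2\pi^2$.
\end{proof}

\begin{Remark}
For $n=3$, consider the infimum of $\willmore$ over a conformal class as a
function on the moduli space of tori. Kuwert and Sch\"atzle \cite{KS} proved
that this infimum is attained by a smooth conformal immersion whenever it is
smaller than $8\pi$. Together with Theorem~\ref{main} this shows that the
function takes its minimum $2\pi^2$ at the square class and nowhere else.
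\end{Remark}

\begin{thebibliography}{B-C-G}
\bibitem[B-C-G]{BCG} G.\ Besson, G.\ Courtois, S.\ Gallot: Entropies et
  rigidit\'es des espaces localement sym\'etriques de courbure strictement
  n\'egative. Geom.\ Funct.\ Anal.\ {\bf 5}, 731--799 (1995).
\bibitem[Br]{Br} R.\ L.\ Bryant: A duality theorem for Willmore surfaces.
  J.\ Diff.\ Geom.\ {\bf 20}, 23--53 (1984).
\bibitem[D-E]{DE} A.\ Douady, C.\ J.\ Earle: Conformally natural extension
  of homeomorphisms of the circle. Acta Math.\ {\bf 157}, 23--48 (1986).
\bibitem[He]{He} J.\ Hersch: Quatre propri\'et\'es isop\'erim\'etriques de
  membranes sph\'eriques homog\`enes. C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A
  {\bf 270}, 1645--1648 (1970).
\bibitem[K-S]{KS} E.\ Kuwert, R.\ Sch\"atzle: Minimizers of the Willmore
  functional under fixed conformal class. J.\ Diff.\ Geom.\ {\bf 93},
  471--530 (2013).
\bibitem[L-S]{LS} J.\ Langer, D.\ Singer: Curves in the hyperbolic plane
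  and mean curvature of tori in $3$--space. Bull.\ London Math.\ Soc.\
  {\bf 16}, 531--534 (1984).
\bibitem[L-Y]{LY} P.\ Li, S.\ T.\ Yau: A new conformal invariant and its
  applications to the Willmore conjecture and the first eigenvalue of
  compact surfaces. Invent.\ Math.\ {\bf 69}, 269--291 (1982).
\bibitem[M-N]{MN} F.\ C.\ Marques, A.\ Neves: Min--max theory and the
  Willmore conjecture. Ann.\ of Math.\ {\bf 179}, 683--782 (2014).
\bibitem[M-R]{MR} S.\ Montiel, A.\ Ros: Minimal immersions of surfaces by
  the first eigenfunctions and conformal area. Invent.\ Math.\ {\bf 83},
  153--166 (1986).
\bibitem[Mo]{Mo} J.--J.\ Moreau: Proximit\'e et dualit\'e dans un espace
  hilbertien. Bull.\ Soc.\ Math.\ France {\bf 93}, 273--299 (1965).
\bibitem[N-W]{NW} R.\ Ni, P.\ Wang: The Willmore conjecture for $2$--tori
  in the $n$--sphere. arXiv:2612.14351 (2026).
\bibitem[Ri]{Ri} T.\ Rivi\`ere: Minmax hierarchies, minimal fibrations and
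  a PDE based proof of the Willmore conjecture. arXiv:2007.05467 (2020).
\bibitem[Sch]{Sch} M.\ U.\ Schmidt: A proof of the Willmore conjecture.
  arXiv:math/0203224 (2002).
\bibitem[Wi]{Wi} T.\ J.\ Willmore: Note on embedded surfaces. An.\
  \c{S}ti.\ Univ.\ ``Al.\ I.\ Cuza'' Ia\c{s}i Sec\c{t}.\ I a Mat.\
  {\bf 11B}, 493--496 (1965).
\end{thebibliography}
\end{document}
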